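\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, enumitem}
\usepackage[a4paper]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathcal{R}}
\renewcommand{\S}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\ca}{\mathrm{C}^*}
\newcommand{\cenv}{\mathrm{C}^*_{\textup{env}}}
\newcommand{\qand}{\quad\text{and}\quad}
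\newcommand{\spn}{\operatorname{span}}
\newcommand{\sca}[1]{\left\langle#1\right\rangle}

\addtocontents{toc}{\protect\setcounter{tocdepth}{1}}

\begin{document}

\title{A short proof of the Morita theorem for operator systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Eleftherakis, Kakariadis and Todorov that characterises $\Delta$-equivalence of operator systems by $\Delta$-contexts, by bihomomorphism contexts and by stable isomorphism.
We show that finitely many elements of a context suffice to exhibit one operator system as a corner of a matrix space over the other, and we obtain all the characterisations from this corner.
Apart from elementary facts, we use only the existence of the C*-envelope.
We show by an example that the stable isomorphism cannot be assumed merely hermitian.
\end{abstract}

\maketitle

\tableofcontents

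\section{Introduction}

Morita equivalence of unital rings has several classical descriptions.
Two rings are equivalent when they fit in a Morita context, and also when one of them is the corner, cut by a full idempotent, of a matrix ring over the other \cite{Bas62, Lam99}.
The theory was carried over to C*-algebras by M.~Rieffel \cite{Rie74}, and was related to stable isomorphism by L.~Brown, P.~Green and M.~Rieffel \cite{Bro77, BGR77}.
Versions for operator algebras and operator spaces appear in \cite{BMP00} and \cite{EK17}.

Answering a question of A.~Connes and W.~van Suijlekom \cite{CS21}, G.~Eleftherakis, E.~Kakariadis and I.~Todorov \cite{EKT21} introduced $\Delta$-equivalence of operator systems.
They proved that it is characterised by bihomomorphic equivalence, by $\Delta$-contexts and by bihomomorphism contexts \cite[Theorem 3.17]{EKT21}, as well as by stable isomorphism \cite[Theorem 3.8]{EKT21}.
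Their proof turns a context into a concrete equivalence by inducing a Hilbert space representation from one system to the other and back, and comparing the outcome with the initial representation.
The converse rests on a theorem about ternary envelopes \cite[Theorem 5.10]{EK17}, and the statement on stable isomorphism is imported from the operator space theory of \cite{EK17}.
The characterisation by contexts is used in \cite{EKT25} to obtain a tensor factorisation, and the finite dimensional theory is developed in \cite{CHKP26}.
N.~Koutsonikos-Kouloumpis \cite{Kou25} has treated dual operator systems, again through induced representations, and has shown that the stable isomorphism arising from a TRO-equivalence is unitarily implemented.

In this note we prove all these characterisations together (Theorem \ref{T:main}), with no induced representations, no ternary envelopes and no results from Morita theory.
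The argument rests on one observation.
Finitely many elements of a context for $\S$ and $\T$ give completely positive maps $\Phi \colon \S \to M_n(\T)$ and $\Psi \colon M_n(\T) \to \S$ with
\[
\Psi\Phi(s) = asa \qand \Phi\Psi(t) = gtg,
\]
where $a \geq 1$ and $g = \Phi(1)$ are multipliers.
Then $g^3 = \Phi(a^2) \geq g$, so the range projection $p$ of $g$ is again a multiplier, and $\Phi$ is a complete order isomorphism from $\S$ onto $pM_n(\T)p$.
For such a corner, the TRO and the contexts are given by matrix multiplication.
The argument never uses the norm of the space on which the context is built.

To our knowledge this step (Proposition \ref{P:corner}) is new.
Its conclusion is modelled on the ring case, and extends \cite[Corollary 3.10]{EKT21}, which concerns systems with only scalar multipliers.
Approximate factorisations through matrix spaces are familiar from \cite{BMP00, EK17}.
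The other steps adapt known devices, which are credited where they occur and proved in full.

Two points in the statements of \cite{EKT21} need correction.
First, item (iii) of \cite[Theorem 3.8]{EKT21} asks only for a \emph{hermitian} complete isometry between the stabilisations; this does not imply $\Delta$-equivalence (Example \ref{E:herm}).
Second, for incomplete operator systems the contexts have to be taken over the completions (Remark \ref{R:complete}).
Everything else in the two theorems is proved here as stated.

Section \ref{s_prel} contains the definitions and what we need about C*-envelopes.
The theorem is proved in Section \ref{s_Delta}, and the two corrections are justified in Section \ref{s_hyp}.

\section{Preliminaries}\label{s_prel}

\subsection{C*-envelopes and multipliers}

Operator systems are unital and, unless stated otherwise, complete.
The closed linear span of a set $\mathfrak{X}$ is denoted by $[\mathfrak{X}]$, the compact operators on $\ell^2$ by $\fK$, the matrix units by $E_{ij}$, and the closed spatial tensor product by $\otimes$.
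For a Hilbert space $H$ we put $H^\infty := H \otimes \ell^2$.
The following is the only substantial result that we quote.

\begin{theorem}[Hamana \cite{Ham79}]\label{T:Hamana}
Every operator system $\S$ is a generating operator subsystem of a unital C*-algebra $\cenv(\S)$ with the following property: for each unital complete order embedding $\phi \colon \S \to \B(H)$ there is a $*$-epimorphism $\ca(\phi(\S)) \to \cenv(\S)$ that sends $\phi(s)$ to $s$ for all $s \in \S$.
\end{theorem}

The \emph{multiplier algebra} of $\S$ is the unital C*-subalgebra
\[
\A_\S := \{a \in \S \mid a\S \cup \S a \subseteq \S\}
\]
of $\cenv(\S)$.
The epimorphisms of Theorem \ref{T:Hamana} give at once the following facts.
\begin{enumerate}[label=(E\arabic*)]
\item A unital complete order isomorphism $\S \to \T$ extends to a $*$-isomorphism $\cenv(\S) \to \cenv(\T)$.
\item A $*$-homomorphism of $\cenv(\S)$ that is completely isometric on $\S$ has a left inverse, and so is injective.
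\item If $\S \subseteq \B(H)$ and $a \in \B(H)$ satisfies $a\S \cup \S a \subseteq \S$, then $a \in \A_\S$, and the products $as$ and $sa$, for $s \in \S$, are the same in $\B(H)$ and in $\cenv(\S)$.
\end{enumerate}
The next lemma is well known; compare \cite[Proposition 2.37]{CS21}.

\begin{lemma}\label{L:env}
Let $\mathfrak{L}$ be $M_2$ or $\fK$.
Then $\cenv(\S \otimes \mathfrak{L} + \bC I) = \cenv(\S) \otimes \mathfrak{L} + \bC I$.
\end{lemma}

\begin{proof}
Let $\rho$ be the canonical $*$-epimorphism from the right hand side onto the left hand side.
By (E2), the map $c \mapsto \rho(c \otimes E_{11})$ is injective on $\cenv(\S)$.
If $z = (z_{ij})$ is in $\ker\rho$, then so is $z_{ij} \otimes E_{11} = (1 \otimes E_{1i}) z (1 \otimes E_{j1})$ for all $i, j$.
Hence $z = 0$.
\end{proof}

\subsection{Morita equivalence for operator systems}

The definitions in this subsection are those of \cite[Section 3]{EKT21}.
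A subspace $\X \subseteq \B(H,K)$ is \emph{non-degenerate} if $I_H \in [\X^*\X]$ and $I_K \in [\X\X^*]$, and it is a \emph{TRO} if $\X\X^*\X \subseteq \X$.

\begin{definition}\label{D:delta}
We write $\S \leftrightarrows \T$ (\emph{bihomomorphic equivalence}) if there are unital complete order embeddings $\S \subseteq \B(H)$ and $\T \subseteq \B(K)$, and a non-degenerate space $\X \subseteq \B(H,K)$, such that
\begin{equation}\label{eq_concrete}
\X^*\T\X \subseteq \S \qand \X\S\X^* \subseteq \T.
\end{equation}
We write $\S \sim_\Delta \T$ (\emph{$\Delta$-equivalence}) if $\X$ can be chosen to be a TRO.
\end{definition}

Let $\X$ be a complex vector space with conjugate space $\X^*$.
A context consists of trilinear maps
\begin{equation}\label{eq_tri}
[\cdot,\cdot,\cdot] \colon \X^* \times \T \times \X \to \S
\qand
(\cdot,\cdot,\cdot) \colon \X \times \S \times \X^* \to \T,
\end{equation}
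which we extend to matrices by the rule of matrix multiplication.
They are \emph{completely positive} if $[x^*,t,x] \geq 0$ and $(x,s,x^*) \geq 0$ for all matrices $x$ over $\X$ and all positive matrices $t$ over $\T$ and $s$ over $\S$ of matching sizes.
The symbol $1$ also stands for identity matrices.

\begin{definition}\label{D:bihom}
A \emph{bihomomorphism context} for $\S$ and $\T$ is a non-degenerate operator space $\X$ with completely contractive completely positive maps \eqref{eq_tri}, subject to the following conditions.
\begin{enumerate}[label=(B\arabic*)]
\item $[\X^*,1,\X] \subseteq \A_\S$ and $(\X,1,\X^*) \subseteq \A_\T$.
\item For all $x_1, \dots, x_4 \in \X$, $s \in \S$ and $t \in \T$,
\begin{align*}
[x_1^*,(x_2,s,x_3^*),x_4] &= [x_1^*,1,x_2]\, s\, [x_3^*,1,x_4],\\
(x_1,[x_2^*,t,x_3],x_4^*) &= (x_1,1,x_2^*)\, t\, (x_3,1,x_4^*).
\end{align*}
\item There are nets of finite contractive columns $x_i, y_i$ and rows $z_i, w_i$ over $\X$ such that, in norm, $x_i^*y_i \to I$ and $z_iw_i^* \to I$ in a non-degenerate realisation of $\X$, while $[x_i^*,1,y_i] \to 1_\S$ and $(z_i,1,w_i^*) \to 1_\T$.
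\end{enumerate}
\end{definition}

\begin{definition}\label{D:Dcon}
A \emph{$\Delta$-context} for $\S$ and $\T$ is a TRO $\X = \M$ with completely contractive completely positive maps \eqref{eq_tri}, subject to the following conditions for all $m_1, \dots, m_4 \in \M$, $s \in \S$ and $t \in \T$.
\begin{enumerate}[label=(D\arabic*)]
\item The C*-algebras $[\M^*\M]$ and $[\M\M^*]$ are unital, $\S$ and $\T$ are unital C*-bimodules over them, respectively, and the maps \eqref{eq_tri} are module maps in the outer variables.
\item We have
\begin{align*}
[m_1^*,(m_2,s,m_3^*),m_4] &= (m_1^*m_2) \cdot s \cdot (m_3^*m_4),\\
(m_1,[m_2^*,t,m_3],m_4^*) &= (m_1m_2^*) \cdot t \cdot (m_3m_4^*).
\end{align*}
\item $[m_1^*,1,m_2] = (m_1^*m_2) \cdot 1_\S$ and $(m_1,1,m_2^*) = (m_1m_2^*) \cdot 1_\T$.
\end{enumerate}
\end{definition}

We will use only the algebraic bimodule structure in (D1), and in the $\Delta$-contexts that we construct the actions are operator products.
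So the exact meaning of ``C*-bimodule'' will not matter.

\section{$\Delta$-equivalence and its characterisations}\label{s_Delta}

\subsection{Morita contexts and corners}

We begin by isolating the part of a context that is needed.

\begin{definition}
A \emph{weak context} for $\S$ and $\T$ is a complex vector space $\X$ with completely positive maps \eqref{eq_tri} satisfying (B1) and (B2), such that $1_\S$ is in the closed span of $[\X^*,1,\X]$ and $1_\T$ is in the closed span of $(\X,1,\X^*)$.
\end{definition}

\begin{lemma}\label{L:finite}
Let $\sca{\cdot,\cdot}$ be a sesquilinear map on $\X$ with values in a unital C*-algebra, such that $\sca{x,x} \geq 0$ for all $x \in \X$.
If $1$ is in the closed span of its values, then $\sum_{i=1}^n \sca{x_i,x_i} \geq 1$ for some $x_1, \dots, x_n \in \X$.
\end{lemma}

\begin{proof}
Choose a finite sum $c = \sum_j \sca{y_j,z_j}$ with $\|1-c\| \leq 1/2$.
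By polarisation we have $\sca{z_j,y_j} = \sca{y_j,z_j}^*$.
Expanding $\sum_j \sca{y_j-z_j,y_j-z_j} \geq 0$ gives
$\sum_j \sca{y_j,y_j} + \sum_j \sca{z_j,z_j} \geq c + c^* \geq 1$.
\end{proof}

\begin{proposition}\label{P:corner}
Suppose that $\S$ and $\T$ admit a weak context.
Then there are $n \in \bN$ and a projection $p = (p_{ij}) \in M_n(\A_\T)$, with $\sum_i p_{ii}$ invertible, such that $\S$ is unitally completely order isomorphic to the operator system $pM_n(\T)p$ with unit $p$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{L:finite} to $[x^*,1,y]$ and to $(x,1,y^*)$, and merge the two families.
We obtain $x_1, \dots, x_n \in \X$ such that
\[
a := \sum_i [x_i^*,1,x_i] \geq 1 \qand \sum_i (x_i,1,x_i^*) \geq 1.
\]
Define completely positive maps
\[
\Phi \colon \S \to M_n(\T); \ s \mapsto \big((x_i,s,x_j^*)\big)_{i,j}
\qand
\Psi \colon M_n(\T) \to \S; \ (t_{ij}) \mapsto \sum_{i,j} [x_i^*,t_{ij},x_j],
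\]
and set $g := \Phi(1) \geq 0$.
By (B1) we have $a \in \A_\S$ and $g \in M_n(\A_\T)$, and summing the relations (B2) gives
\begin{equation}\label{eq_key}
\Psi\Phi(s) = asa \qand \Phi\Psi(t) = gtg, \qquad s \in \S, \ t \in M_n(\T).
\end{equation}
Therefore
\[
g^3 = \Phi\Psi\Phi(1) = \Phi(a^2) \geq \Phi(1) = g,
\]
and the spectrum of $g$ lies in $\{0\} \cup [1,\infty)$.
Hence the range projection $p$ of $g$ belongs to $M_n(\A_\T)$, and $g$ is invertible in $pM_n(\A_\T)p$.
As $g \leq \|g\| p$, we have $\|g\| \sum_i p_{ii} \geq \sum_i g_{ii} \geq 1$, and so $\sum_i p_{ii}$ is invertible.

Set $\R := pM_n(\T)p$, and note that $a\S a = \S$ and $g\R g = \R$.
By \eqref{eq_key},
\[
\Phi(\S) = \Phi(a \S a) = g\Phi(\S)g \subseteq \R = g\R g = \Phi\Psi(\R) \subseteq \Phi(\S).
\]
Thus $\Phi$ maps $\S$ onto $\R$, and it has the completely positive inverse $t \mapsto a^{-1}\Psi(t)a^{-1}$.
The required unital isomorphism is $s \mapsto g^{-1/2}\Phi(s)g^{-1/2}$, the inverse being taken in $pM_n(\A_\T)p$.
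\end{proof}

In the next proposition, the first step of item (i) is taken from \cite[Proposition 3.4]{EKT21}.
Item (iii) reflects the known fact that operator module actions come from multipliers \cite[Section 4.6]{BL04}, \cite[Chapter 15]{Pau02}; we verify it with the usual $2 \times 2$ matrix trick.

\begin{proposition}\label{P:weak}
Each of the following is a weak context for $\S$ and $\T$:
\begin{enumerate}
\item a non-degenerate space $\X \subseteq \B(H,K)$ satisfying \eqref{eq_concrete}, with the operator products as trilinear maps;
\item a bihomomorphism context;
\item a $\Delta$-context.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) We have $\X^*\X\S\X^*\X \subseteq \S$ and $I_H \in [\X^*\X]$, so $\X^*\X$ multiplies $\S$ into itself on either side.
The same holds for $\X\X^*$ and $\T$.
Now (E3) gives (B1) and (B2), and the other conditions are clear.

\smallskip
\noindent
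(ii) This is immediate from (B3).

\smallskip
\noindent
(iii) Set $\B := [\M\M^*]$.
Lemma \ref{L:finite} gives a finite row $r_0$ over $\M$ with $r_0r_0^* \geq 1_\B$, and then $r := (r_0r_0^*)^{-1/2}r_0$ satisfies $rr^* = 1_\B$.
By (D3) and (D1),
\[
1_\T = (r,1,r^*) \qand 1_\T \cdot b = (r,1,r^*b) = b \cdot 1_\T, \qquad b \in \B.
\]
Let $c \in M_k(\B)$ and $t \in M_k(\T)^+$.
With $R := \operatorname{diag}(r,\dots,r)$, condition (D2) gives
\[
c \cdot t \cdot c^* = \big(cR,[R^*,t,R],(cR)^*\big) \geq 0.
\]
So, if $u \in \B$ is a unitary, conjugation by $\operatorname{diag}(u,1_\B)$ is a unital complete order automorphism of $M_2(\T)$.
By (E1) and Lemma \ref{L:env} it extends to a $*$-automorphism of $M_2(\cenv(\T))$.
For $t \in \T$, apply the latter to
\[
t \otimes E_{12} = (1 \otimes E_{12})(t \otimes E_{22})
\qand
t \otimes E_{21} = (t \otimes E_{22})(1 \otimes E_{21}),
\]
to get $u \cdot t = (u \cdot 1_\T)t$ and $t \cdot u^* = t(1_\T \cdot u^*)$.
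The unitaries span $\B$, so each $b \in \B$ acts on $\T$, on either side, as multiplication by $b \cdot 1_\T$.
In particular $b \cdot 1_\T \in \A_\T$.
The same argument applies to $\S$, and (D2) and (D3) now give (B1) and (B2).
\end{proof}

\subsection{Stable isomorphism}

The next proof is the Eilenberg swindle familiar from stable isomorphism theorems \cite{Bro77, BGR77, EK17}; unitary implementation was established in \cite{Kou25}.
With a finite column and a finite row, no question of convergence arises.

\begin{proposition}\label{P:swindle}
Let $\S \subseteq \B(H)$ and $\T \subseteq \B(K)$, and let $\M \subseteq \B(H,K)$ be a TRO with $\M^*\T\M \subseteq \S$ and $\M\S\M^* \subseteq \T$.
Suppose that $v^*v = I_H$ and $rr^* = I_K$ for a finite column $v$ and a finite row $r$ over $\M$.
Then $U(\S \otimes \fK)U^* = \T \otimes \fK$ for a unitary $U \colon H^\infty \to K^\infty$.
\end{proposition}

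\begin{proof}
Call an operator between countable direct sums of copies of $H$ and $K$ \emph{admissible} if its matrix has finitely supported rows and columns, and its entries lie in $\M$, $\M^*$, $\spn \M^*\M$ or $\spn \M\M^*$, according to their position.
Products, adjoints and countable direct sums of admissible unitaries are admissible.

Let $n$ be the length of $v$ and set $e := vv^*$.
Then
\[
\begin{bmatrix}
v & 1-e & 0 & 0 & \cdots\\
0 & e & 1-e & 0 & \cdots\\
0 & 0 & e & 1-e & \cdots\\
\vdots & \vdots & & \ddots & \ddots
\end{bmatrix}
\colon H \oplus K^n \oplus K^n \oplus \cdots \longrightarrow K^n \oplus K^n \oplus \cdots
\]
is an admissible unitary.
Taking countably many copies of it and relabelling the summands, we get an admissible unitary $V \colon H^\infty \oplus K^\infty \to K^\infty$.
In the same way the isometry $r^*$ gives an admissible unitary $W \colon H^\infty \oplus K^\infty \to H^\infty$.
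The unitary $U := VW^*$ has entries in $\M$, and finitely supported rows and columns.
Hence conjugation by $U$ maps the finitely supported matrices over $\S$ onto those over $\T$, and we pass to the closures.
\end{proof}

\begin{proposition}\label{P:stable}
If there is a completely positive complete isometry $\theta$ from $\S \otimes \fK$ onto $\T \otimes \fK$, then $\S \leftrightarrows \T$.
\end{proposition}

\begin{proof}
Let $\cenv(\S) \subseteq \B(H)$ and $\cenv(\T) \subseteq \B(K)$ unitally, and set $P_n := \sum_{i \leq n} 1_\S \otimes E_{ii}$.
The map $\theta$ preserves adjoints, since the positive elements of $\S \otimes \fK$ have dense span.
If $\theta(x)$ is a positive contraction, then $x = x^*$ and $\|P_n - x\| = \|\theta(P_n) - \theta(x)\| \leq 1$.
As $P_n \to I$ strongly, we get $\|I - x\| \leq 1$, and so $x \geq 0$.
The same applies at each matrix level, and thus $\theta^{-1}$ is completely positive.

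Extend $\theta$ to $\S \otimes \fK + \bC I$ by $\theta(I) := I$.
Suppose that $x + \lambda \otimes I \geq 0$, where $x \in M_k(\S \otimes \fK)$ and $\lambda \in M_k$; note that then $\lambda \geq 0$.
If $x_n$ is the compression of $x$ by $I_k \otimes P_n$, then $x_n \to x$ in norm and
\[
\theta^{(k)}(x_n) + \lambda \otimes I \geq \theta^{(k)}(x_n + \lambda \otimes P_n) \geq 0.
\]
Hence the extension is completely positive, and by symmetry so is its inverse.
By (E1) and Lemma \ref{L:env}, $\theta$ extends to a $*$-isomorphism $\cenv(\S) \otimes \fK \to \cenv(\T) \otimes \fK$.

It follows that $\Y := \T \otimes \fK$ is invariant under left and right multiplication by both systems of matrix units
\[
e_{ij} := \theta(1_\S \otimes E_{ij}) \qand f_{ij} := 1_\T \otimes E_{ij},
\]
and that $(\sum_{i \leq n} e_{ii})_n$ and $(\sum_{i \leq n} f_{ii})_n$ are approximate units for $\cenv(\T) \otimes \fK$.
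Put $e := e_{11}$ and $f := f_{11}$.
The maps $s \mapsto \theta(s \otimes E_{11})$ and $t \mapsto t \otimes E_{11}$ identify $\S$ with $e\Y e \subseteq \B(eK^\infty)$ and $\T$ with $f\Y f \subseteq \B(fK^\infty)$.
The space
\[
\X := \spn\{fe_{i1}, \, f_{1i}e \mid i \in \bN\} \subseteq \B(eK^\infty, fK^\infty)
\]
then satisfies \eqref{eq_concrete}.
It is non-degenerate, because $e = \sum_i (f_{1i}e)^*(f_{1i}e)$ and $f = \sum_i (fe_{i1})(fe_{i1})^*$ in norm.
\end{proof}

\subsection{The Morita theorem}

\begin{theorem}\label{T:main}
For complete operator systems $\S$ and $\T$, the following are equivalent:
\begin{enumerate}
\item $\S \sim_\Delta \T$;
\item $\S \leftrightarrows \T$;
\item $\S$ and $\T$ admit a $\Delta$-context;
\item $\S$ and $\T$ admit a bihomomorphism context;
\item there is a completely positive complete isometry from $\S \otimes \fK$ onto $\T \otimes \fK$;
\item $\S$ is unitally completely order isomorphic to $pM_n(\T)p$, for some $n \in \bN$ and some projection $p \in M_n(\A_\T)$ with $\sum_i p_{ii}$ invertible.
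\end{enumerate}
\end{theorem}

\begin{proof}
The implication [(i)$\Rightarrow$(ii)] is trivial, and [(v)$\Rightarrow$(ii)] is Proposition \ref{P:stable}.
Each of (ii), (iii) and (iv) implies (vi), by Propositions \ref{P:weak} and \ref{P:corner}.
It remains to derive (i), (iii), (iv) and (v) from (vi).

Let $\cenv(\T) \subseteq \B(K)$ unitally, put $H := pK^n$, and identify $\S$ with $pM_n(\T)p \subseteq \B(H)$.
The closed space
\[
\M := M_{1,n}(\A_\T)\,p \subseteq \B(H,K)
\]
is a TRO with $\M^*\T\M \subseteq \S$ and $\M\S\M^* \subseteq \T$.
Let $m_1, \dots, m_n \in \M$ be the rows of $p$, and let $d := \sum_i m_im_i^* = \sum_i p_{ii}$.
Then
\[
v := (m_1, \dots, m_n)^{t} \qand r := (d^{-1/2}m_1, \dots, d^{-1/2}m_n)
\]
are a column and a row over $\M$ with $v^*v = I_H$ and $rr^* = I_K$.
Hence $\M$ is non-degenerate, which gives (i), and Proposition \ref{P:swindle} gives (v).

Finally, equip $\M$ with the completely contractive completely positive maps
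\[
[x^*,t,y] := x^*ty \qand (x,s,y^*) := xsy^*.
\]
The C*-algebras $[\M^*\M] \subseteq pM_n(\A_\T)p$ and $[\M\M^*] \subseteq \A_\T$ contain the identity operators, and act on $\S$ and $\T$ by multiplication.
So (D1)--(D3) hold, and we have (iii).
Conditions (B1) and (B2) hold by Proposition \ref{P:weak}(i), and (B3) holds with the constant nets $x_i = y_i = v$ and $z_i = w_i = r$.
This gives (iv).
\end{proof}

\section{On the hypotheses}\label{s_hyp}

In \cite[Theorem 3.8]{EKT21} it is also asserted that ``completely positive'' in Theorem \ref{T:main}(v) may be weakened to ``hermitian'', that is, to $\theta(x^*) = \theta(x)^*$.
The next example shows that this is not so.
The state spaces in it are an octahedron and a triangular prism; the fact that affinely inequivalent convex sets can have isometric spaces of affine functions is classical, see for instance \cite{ES87}.

\begin{example}\label{E:herm}
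In the C*-algebra $\bC^3 \oplus \bC^3$ consider the four-dimensional operator systems
\[
\S := \{(y,z) \mid y + z \in \bC 1\} \qand \T := \{(y,z) \mid y - z \in \bC 1\}.
\]
Multiplication by the central selfadjoint unitary $(1,-1)$ maps $\S$ onto $\T$, and so it induces a hermitian complete isometry from $\S \otimes \fK$ onto $\T \otimes \fK$.

Let $\delta_1, \delta_2, \delta_3$ be the standard basis of $\bC^3$.
Each of the six elements $(\delta_j + 1, \delta_j)$ and $(\delta_j, \delta_j + 1)$ of $\T$ attains its norm at exactly one coordinate, and all six coordinates occur.
Hence $\cenv(\T) = \bC^3 \oplus \bC^3$.
If $(y,z) \in \A_\T$, then multiplying by the elements $(\delta_j,\delta_j)$ shows that $y = z$, and multiplying by $(1,0)$ shows that $y$ is scalar.
Thus $\A_\T = \bC 1$.

If $\S \sim_\Delta \T$, then Theorem \ref{T:main}(vi) gives $\S \simeq M_k(\T)$ for some $k$, and $k = 1$ by dimension.
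However, $\T^+$ is generated by the five elements $(\delta_j,\delta_j)$, $(1,0)$ and $(0,1)$, whereas $\S^+$ is the cone over the cube $\{(y,1-y) \mid y \in [0,1]^3\}$ and has eight extreme rays.
Therefore $\S$ and $\T$ are not $\Delta$-equivalent.
\end{example}

\begin{remark}\label{R:complete}
In \cite{EKT21} operator systems need not be complete, and the right hand sides in \eqref{eq_concrete} are then replaced by their closures.
Items (i), (ii) and (v) of Theorem \ref{T:main} depend only on the completions, so they are equivalent in that generality.
A context of either kind extends by continuity to the completions, so (iii) and (iv) still imply them.

In the converse direction one obtains contexts for the completions, and no more can be expected.
Indeed, the polynomials $\T$ and the algebra $\S = C[0,1]$ have the same completion, and are thus $\Delta$-equivalent.
If $\S$ and $\T$ themselves admitted a context, then the map $\Phi$ in the proof of Proposition \ref{P:corner} would embed $C[0,1]$ linearly in $M_n(\T)$, which has countable dimension.
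\end{remark}

\end{document}
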